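\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bcr}{\beta_{\mathrm{cr}}}

\title{Winds and breezes of a heat-conducting corona}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the classical boundary value problem for the solar wind: the steady radial Euler
equations with gravity and Spitzer heat conduction, with density and temperature given at
the base of the corona and vacuum at infinity. We prove that it has a solution for all
data. Every solution has one of the four far-field behaviours proposed by Parker,
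Whang--Chang, Durney and Chamberlain, and all four occur. For a strongly bound corona, the
base density at which monotone winds give way to breezes is determined up to a constant
factor. Uniqueness fails on an open set of data.
\end{abstract}

\maketitle

\section{Introduction}

A hot ionized atmosphere conducts heat so well that it cannot rest in a vacuum. In
conductive equilibrium its temperature decays more slowly than the gravitational potential,
so the hydrostatic pressure has a positive limit at infinity. This was Parker's argument
for the expansion of the solar corona \cite{P58}. The classical model of the expansion is
\begin{equation}\label{euler}
\left\{\begin{aligned}
&(r^2\rho v)_r=0,\\
&\rho v v_r+(\rho T)_r=-\rho\,GM/r^2,\\
&\Bigl(r^2\rho v\bigl(\tfrac12v^2+\tfrac52T-GM/r\bigr)-\kappa r^2T^nT_r\Bigr)_r=0 .
\end{aligned}\right.
\end{equation}
Here $\rho,v,T$ are the density, radial velocity and temperature of a monatomic gas with
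gas constant $1$, and $GM,\kappa$ are positive constants. Spitzer's law for a plasma
corresponds to $n=5/2$. We allow any $n>1$. The boundary conditions are
\begin{equation}\label{bc}
\rho(r_0)=\rho_0,\quad T(r_0)=T_0,\quad v(r_0)^2\le T_0,\qquad
T\to0,\quad \rho T\to0\quad(r\to\infty).
\end{equation}
The fluxes of mass and energy are not prescribed.

An {\sf outflow} is a positive solution of \eqref{euler}--\eqref{bc} such that
$\rho,v,T,T_r$ are continuous on $[r_0,\infty)$ and $C^1$ on $(r_0,\infty)$. It is
{\sf monotone} if $m:=v^2/T$ is nondecreasing. In the presence of conduction the relevant
sound speed is the isothermal one, so {\sf sonic} means $m=1$. Up to scaling, the problem
depends only on $n$ and on
\[
g_0:=\frac{GM}{r_0T_0},\qquad \beta_0:=\frac{\rho_0\,r_0}{\kappa\,T_0^{\,n-1/2}} .
\]
For a hydrogen corona at $10^6$\,K around the Sun, $g_0\approx 11.5$.

The problem has a long history. Chamberlain \cite{Ch61} proposed slow {\sf breezes} with
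$T\sim r^{-1}$. Noble and Scarf \cite{NS63} and Parker \cite{P64} computed supersonic
{\sf winds} with $T\sim r^{-2/7}$. Whang and Chang \cite{WC65} found a wind with
$T\sim r^{-2/5}$, and Durney \cite{D71} found winds with $T\sim r^{-4/3}$. By approximate
integration, Parker \cite{P64,P65} concluded that the expansion is supersonic below a
critical base density. The various regimes were assembled in \cite{DR71,RS72}. These works
rely on formal expansions and numerical integration.

The closest rigorous results are perturbative. Carter, Knobloch and Wechselberger
\cite{CKW17} interpreted the sonic point of Parker's wind as a folded saddle of a weakly
viscous problem. Bauer and Carter \cite{BC21} included heat conduction, and constructed
transonic profiles with a termination shock in the singular limit of large Reynolds number.
To our knowledge, the solvability of \eqref{euler}--\eqref{bc} has remained open. Our first
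result settles it, with no restriction on the data.

\begin{theorem}\label{thm:exist}
Let $n>1$. For every $g_0,\beta_0>0$ there exists a monotone outflow. It is smooth for
$r>r_0$, with $T$ strictly decreasing and $m$ strictly increasing. If $g_0\ge6$, it is
subsonic at the base.
\end{theorem}

The second result shows that the classical list of far-field behaviours is complete and has
no spurious entry. Let $\eps$ be the ratio of the energy flux to the mass flux. We call an
outflow a wind if $\eps>0$ and a breeze if $\eps=0$.

\begin{theorem}\label{thm:far}
Every outflow has $\eps\ge0$ and is of exactly one of the following types as $r\to\infty$,
where $A$ denotes a positive constant:
\begin{itemize}
\item[(P)] $\eps>0$, $v\to v_\infty\in(0,\sqrt{2\eps})$ and $T\sim Ar^{-1/(n+1)}$;
\item[(WC)] $\eps>0$, $v\to\sqrt{2\eps}$ and $T\sim Ar^{-1/n}$;
\item[(D)] $\eps>0$, $v\to\sqrt{2\eps}$ and $T\sim Ar^{-4/3}$;
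\item[(C)] $\eps=0$, the outflow is monotone, $m\to m_\infty\in(0,\frac53]$ and
$T\sim \frac{2GM}{(m_\infty+5)\,r}$.
\end{itemize}
Each type is realized, for suitable data, by a smooth monotone outflow that is subsonic at
the base.
\end{theorem}

It remains to decide between Parker's wind and Chamberlain's breeze for given data. Set
\[
\bcr(g):=g^{-\frac12-\alpha}\exp\Bigl(\frac{n+1}{n-1}\,g\Bigr),\qquad
\alpha:=\frac{5(n+1)^2}{2(n-1)(n+3)} .
\]
For Spitzer's law, $\bcr(g)=g^{-139/33}e^{7g/3}$.

\begin{theorem}\label{thm:regimes}
{\bf i.} There are $g_1,c_1,c_2>0$, depending only on $n$, with the following property for
$g_0\ge g_1$. If $\beta_0<c_1\bcr(g_0)$, there is no breeze and every monotone outflow is
of type {\rm(P)}. If $\beta_0>c_2\bcr(g_0)$, every monotone outflow is a breeze.\\
{\bf ii.} If $\frac52<g_0<3$ and $\beta_0$ is large enough, locally uniformly in $g_0$,
there are at least three monotone outflows: two everywhere subsonic breezes, and a wind
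that is sonic at the base.
\end{theorem}

In particular, a smooth transonic wind of Parker's type exists for all densities up to the
critical order of magnitude. The exponential factor in $\bcr$ comes from the law
$T\propto r^{-2/(n+1)}$ for the inner part of a dense corona, which is due to Parker
\cite{P64}.

Unlike in \cite{CKW17,BC21}, there is no small parameter in Theorems \ref{thm:exist} and
\ref{thm:far}. The two unknown fluxes have to be chosen so that the solution both passes
the sonic point and reaches zero temperature exactly at infinity. We use the conservation
laws to obtain an autonomous system that is singular on the sonic set, remove the
singularity by rescaling the independent variable, and control the orbits by invariant
regions. Mascia \cite{M13} used this technique, in a phase plane, for radiative shocks of
any size. Here the phase space has dimension four. The main new ingredient is the function
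$D$ in \eqref{defD}. Its positivity makes critical sonic points saddles and gives the
transversality needed for shooting, and an orbit with increasing $m$ that loses it never
regains it. Orbits can then fail in only four ways, and the Poincar\'e--Miranda theorem
produces one that does not fail.

Section \ref{sec:scaling} derives the autonomous system. Section \ref{sec:analysis}
constructs its global orbits and proves Theorem \ref{thm:exist}. Section \ref{sec:back}
contains the proofs of Theorems \ref{thm:far} and \ref{thm:regimes}, and Section
\ref{sec:concl} lists what is left open.

\section{Scaling to an autonomous system}\label{sec:scaling}

\subsection*{The reduced equations}
Put $\lambda=GM/r$. The first and third equations of \eqref{euler} say that
\begin{equation}\label{fluxes}
J=r^2\rho v\quad\text{and}\quad \eps=\tfrac12v^2+\tfrac52T-\lambda+Q,
\qquad Q:=-\kappa r^2T^nT_r/J,
\end{equation}
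are constant. For an outflow $T\to0$, so
\begin{equation}\label{Tint}
T(r)^{n+1}=\frac{(n+1)J}{\kappa}\int_r^\infty Q(s)\,\frac{ds}{s^2}.
\end{equation}
Since $Q<\eps+\lambda$, every outflow satisfies
\begin{equation}\label{epspos}
\eps\ge0,\qquad T=O(r^{-a_*}),\qquad\text{where } a_*:=\frac1{n+1}.
\end{equation}

Let a dot denote the derivative with respect to $t=\log(r/r_0)$, and define
\[
m=\frac{v^2}{T},\qquad g=\frac\lambda T,\qquad b=\frac{J}{\kappa rT^n},\qquad
a=-\frac{\dot T}{T},\qquad y=\frac{\dot m}{2m}.
\]
Then $\dot v/v=y-a/2$, $\dot\rho/\rho=-2-y+a/2$ and $q:=Q/T=a/b$. The momentum equation
becomes
\begin{equation}\label{defN}
(m-1)\,y=N,\qquad N:=2-g+\tfrac12(m+1)a .
\end{equation}
Differentiating \eqref{fluxes} and using \eqref{defN} gives $\dot Q=-Th$, with
$h:=y+2-2a$. Hence
\begin{equation}\label{sys}
\dot m=2my,\qquad \dot g=g(a-1),\qquad \dot b=b(na-1),\qquad
\dot a=a\bigl((n+1)a-1\bigr)-bh .
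\end{equation}
We regard \eqref{defN}--\eqref{sys} as a system for the {\sf state} $x=(m,g,b,a)$ in
$\Omega=(0,\infty)^3\times\mathbb R$. The conditions at the base read
\begin{equation}\label{init}
x(0)=(m_0,\,g_0,\,\beta_0\sqrt{m_0},\,a_0),\qquad 0<m_0\le1,
\end{equation}
with $m_0,a_0$ free. The computation is reversible: a solution of
\eqref{defN}--\eqref{init} gives a solution of \eqref{euler} with the required base values.
We use the physical variables freely along any solution of the reduced system, with
$r_0,T_0,\kappa$ held fixed.

\subsection*{Identities}
All formulas in this subsection follow from \eqref{fluxes}, \eqref{defN} and \eqref{sys} by
direct computation. With $\eta:=\eps/T$ and $u:=\frac12(m+5)-g$,
\begin{equation}\label{basic}
\eta=q+u,\qquad N=u+\tfrac12(m+1)(a-1),\qquad
\frac{b}{g^n}=\frac{b(0)}{g(0)^n}\,e^{(n-1)t}.
\end{equation}
In particular,
\begin{equation}\label{subq}
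N\le0,\ a>0\quad\Longrightarrow\quad g>2,\quad
q<\frac{2g}{b}\le\frac{2g(0)^n}{b(0)}\,e^{-(n-1)t}.
\end{equation}
The fluxes of momentum and entropy are measured by
\begin{equation}\label{XS}
\begin{aligned}
X&:=\tfrac12\log\frac{(m+1)^2}{mg}, &\qquad \dot X&=\frac{u}{m+1},\\
\Sigma&:=\tfrac12\log m-2\log g+q, & \dot\Sigma&=aq .
\end{aligned}
\end{equation}
In the supersonic region we use
\[
w:=v+\frac Tv,\qquad W:=\eps+\lambda-\frac{w^2}2=T\Bigl(q+\frac32-\frac1{2m}\Bigr),\qquad
z:=a-\frac b{2m}=b\Bigl(\frac WT-\frac32\Bigr).
\]
They satisfy
\begin{gather}
w\dot w=\Bigl(1+\frac1m\Bigr)(2T-\lambda),\qquad
\dot W=T\Bigl(\frac{g-2}m-2\Bigr),\label{Wdot}\\
\dot z=z\bigl((n+1)a-1\bigr)+b\Bigl(\frac32a+\frac{g-2}m-2\Bigr).\label{zdot}
\end{gather}
Finally, let
\begin{equation}\label{defD}
D:=na^2+(1-a)(k-2b),\qquad k:=\frac4{m+1}.
\end{equation}
Then
\begin{align}
\dot a&=D-(1-a)(a+k)-by,\label{adot}\\
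\dot N&=\tfrac12(m+1)D-(1-a)N+\bigl(am-\tfrac12(m+1)b\bigr)y,\label{Ndot}\\
D&=na^2+k\,(1-b\eta+bN),\label{Deta}
\end{align}
and
\begin{equation}\label{Ddot}
\begin{aligned}
\dot D={}&\bigl(2b+(3n+1)a-1\bigr)D-na^2\bigl(1+(n-1)a\bigr)-k\bigl(na(3-2a)-(1-a)\bigr)\\
&-\Bigl(b(2na+2b-k)+\frac{8m(1-a)}{(m+1)^2}\Bigr)y .
\end{aligned}
\end{equation}

\section{Analysis of the autonomous system}\label{sec:analysis}

We begin with the sign conditions on which the construction rests.

\begin{lemma}\label{lem:signs}
If $a\ge1$, then $D>0$. Along a solution with $y\ge0$:
\begin{itemize}
\item[(a)] if $0\le a\le a_*$, then $\dot a\le a((n+1)a-1)-2b(1-a)<0$;
\item[(b)] if $a\ge a_*$ and $D\le0$, then $\dot D\le-na^2$ and $\dot a\le D$;
\item[(c)] if $m\ge1$ and $z\ge3$, then $\dot z\ge z^2$.
\end{itemize}
Near a state as in {\rm(a)}, respectively {\rm(b)}, the derivative $\dot a$, respectively
$\dot D$, has a negative upper bound independent of $y\ge0$.

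Every monotone outflow satisfies
\begin{equation}\label{mono}
a>a_*,\qquad D>0,\qquad z<3\ \text{ where } m\ge1,\qquad g<6\ \text{ where } m=1 .
\end{equation}
\end{lemma}

\begin{proof}
For $a\ge1$ we have $D\ge na^2-4(a-1)>(a-2)^2$. Claim (a) is read off \eqref{sys}, and (c)
follows from \eqref{zdot} and $a\ge z$. In (b) we have $a<1$, $2b>k$ and $na\ge1-a$, so the
claim follows from \eqref{Ddot} and \eqref{adot}. In (a) and (b) the coefficient of $y$ is
negative, which gives the local uniformity.

Consider a monotone outflow. If $a\le a_*$ at some time, then by (a) the positive part of
$a$ decays exponentially, and $T$ does not tend to $0$. So $a>a_*$. If $D\le0$ at some
time, (b) gives $D\to-\infty$ and then $a\to-\infty$, a contradiction. If $m\ge1$ and
$z\ge3$ at some time, $z$ blows up by (c). Finally, where $m=1$ the inequalities $N\ge0$,
$\eta\ge0$ and $z<3$ read
\[
a\ge g-2,\qquad a\ge b(g-3),\qquad a<3+b/2 .
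\]
For $g\ge6$ they would give $4\le a<18/5$.
\end{proof}

The next lemma describes the sonic set. Its critical points are folded saddles, as in
\cite{CKW17,BC21}, as soon as $D>0$.

\begin{lemma}\label{lem:sonic}
Let $\bar x$ be a state with $m=1$, $N\ge0$ and $D>0$. Locally, exactly one solution leaves
$\bar x$ into $\{m>1\}$, and $N>0$ along it. If $N(\bar x)=0$, exactly one solution reaches
$\bar x$ from $\{m<1\}$, and the two together form a smooth solution with $y>0$.
\end{lemma}

\begin{proof}
Setting $d/d\tau=(m-1)\,d/dt$ turns \eqref{defN}--\eqref{sys} into a smooth vector field on
$\Omega$, with $m_\tau=2mN$. If $N(\bar x)>0$, the field is transversal to $\{m=1\}$ and
the claim follows.

The field vanishes on the surface $\{m=1,\,N=0\}$. By \eqref{Ndot}, its linearization in
the transversal coordinates $(m-1,N)$ is
\[
\begin{pmatrix}0&2\\ D&a-b\end{pmatrix},
\]
with eigenvalues $2y_-<0<2y_+$. We use the unstable manifold theorem for a normally
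hyperbolic manifold of equilibria \cite{F79}: the orbits tending to $\bar x$ as
$\tau\to-\infty$ form, locally, a smooth manifold tangent to the unstable eigenspace. Here
this is a curve, along which $N/(m-1)$ is a smooth function of $m$ equal to $y_+$ at $m=1$.
The change of variable reverses time in $\{m<1\}$. So both a solution leaving $\bar x$ into
$\{m>1\}$ and a solution reaching $\bar x$ from $\{m<1\}$ tend to $\bar x$ as
$\tau\to-\infty$. They are the two halves of the curve.
\end{proof}

We now define four disjoint sets of states at which we stop the solution:
\begin{align*}
\cH&=\{a\le a_*\}\cup\{D\le0\} &&\text{(hot)}, &
\cS&=\{m<1,\ N\ge0\}\setminus\cH &&\text{(stalled)},\\
\cC&=\{m\ge1,\ N\ge0,\ z\ge3\} &&\text{(cold)}, &
\cK&=\{m=1,\ N<0\}\setminus\cH &&\text{(choked)}.
\end{align*}
The sets $\cH$ and $\cC$ are closed in $\Omega$. Let
\[
\cF=\bigl(\{m<1,\,N<0\}\cup\{m=1,\,N\ge0\}\cup\{m>1,\,N>0\}\bigr)\setminus(\cH\cup\cC).
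\]
By Lemma \ref{lem:sonic}, from each state in $\cF$ starts a unique solution with increasing
$m$, and it stays in $\cF$ for a short time. Given an initial state with $m\le1$, let
$[0,L)$ be the maximal interval on which this solution exists and lies in $\cF$. We call
the solution on this interval the {\sf arc} of the initial state, and put $L=0$ if that
state is not in $\cF$. An arc is smooth, with $y>0$, for $0<t<L$.

\begin{lemma}\label{lem:bounds}
For initial states in a compact subset of $\Omega\cap\{m\le1\}$ and for $t$ in a bounded
interval, the arcs stay in a compact subset of $\Omega$ and are equicontinuous. If
$L<\infty$, the end state $x(L)$ exists and lies in $\cH\cup\cC\cup\cS\cup\cK$.
\end{lemma}

\begin{proof}
Along an arc, $T$ decreases, $m$ increases, $a>a_*$, and $Q$ and $v^2/2$ lie between $0$
and $\eps+\lambda$. So compactness follows from a positive lower bound on $T$.

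While $m<1$, the quantity $q$ is bounded by \eqref{subq}. Since $\Sigma$ increases,
$2\log g\le q-\Sigma(0)$. Thus $T$ is bounded below up to the sonic time. Afterwards
$W\ge T$ and $\dot W\ge-4T\ge-4W$, so $W$ has a positive lower bound. If $T$ became small,
both $b$ and $W/T$ would be large, contradicting $z<3$.

It follows that $g$, $b$ and $\eta$ are uniformly Lipschitz. So is $m+1/m$, because
\begin{equation}\label{mm}
\frac{d}{dt}\Bigl(m+\frac1m\Bigr)=\frac{2(m+1)}m\,N .
\end{equation}
The monotone function $\sqrt m-1/\sqrt m=\pm(m+1/m-2)^{1/2}$ is then uniformly H\"older
continuous. Hence so are $m$ and $a=b(\eta-u)$.

If $0<L<\infty$, the limit $x(L)$ exists and belongs to $\overline{\cF}\setminus\cF$. The
only such states outside the four sets have $m>1$, $N=0$ and $D>0$. There $\dot N>0$ by
\eqref{Ndot}, so they cannot be reached from $\{N>0\}$. The case $L=0$ is immediate.
\end{proof}

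Arcs that pass near a sonic saddle may stall, choke or cross, so the end state is not a
continuous function of the initial state. The following weaker statement suffices.

\begin{lemma}\label{lem:cont}
Let $x_j$ and $x$ be arcs of lengths $L_j$ and $L$, with $x_j(0)\to x(0)$.
\begin{itemize}
\item[(i)] If $x$ ends in $\cS$, or in $\cK$, so does $x_j$ for large $j$.
\item[(ii)] If $x$ ends in $\cH\cup\cC$, then $L_j<\infty$ for large $j$ and
$\dist(x_j(L_j),x([0,L]))\to0$. In particular, if $x$ ends in one of the sets $\cH,\cC$,
then $x_j$ does not end in the other for large $j$.
\item[(iii)] If $L=L_j=\infty$, then $x_j\to x$ locally uniformly.
\end{itemize}
\end{lemma}

\begin{proof}
1. An arc ending in $\cS$ stays in the regular region $\{m<1\}$ and avoids the closed set
$\cH$. At its end either $N>0$ (and $L=0$), or $N=0$ and $\dot N>0$ by \eqref{Ndot}. An arc
ending in $\cK$ avoids $\cH$ and has $N<0$ throughout, so it solves a regular system with
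$m$ as independent variable. In both cases (i) follows from continuous dependence.

2. Extend $x_j$ by a constant beyond $L_j$. By Lemma \ref{lem:bounds}, any subsequence has a
further subsequence along which $L_j\to\tilde L\in[0,\infty]$ and $x_j\to\tilde x$ locally
uniformly. On $[0,\tilde L)$ the limit has nondecreasing $m$ and solves the system where
$m\ne1$.

Suppose that $m\equiv1$ along $\tilde x$ on a compact subinterval of $[0,\tilde L)$.
Integrating \eqref{mm} along $x_j$ and passing to the limit gives $N\equiv0$ there. The
integral of $y_j\ge0$ over the subinterval is the increment of $\frac12\log m_j$, which
tends to $0$. So integrating \eqref{Ndot} gives $D\equiv0$ there. Hence $\tilde x$ leaves
$\{m=1\}$ immediately whenever $D>0$. By Lemma \ref{lem:sonic}, $\tilde x=x$ up to time
$\min(L,\tilde L)$. This proves (iii), and reduces (ii) to the inequality $\tilde L\le L$.

3. Assume $\tilde L>L$. If $x(L)\in\cH$, then at this state either $a=a_*$, or $a>a_*$ and
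$D=0$. By Lemma \ref{lem:signs} and equicontinuity, $x_j$ enters $\cH$ by the time
$L+o(1)$, a contradiction. If $x(L)\in\cC$, then $D>0$ there. Just after $L$ the limit
$\tilde x$ has $m>1$ by step 2, and $z>3$ by \eqref{zdot}. This is impossible for a limit
of states in $\cF$.
\end{proof}

\begin{proposition}\label{prop:exist}
For all $g_0,\beta_0>0$, some initial state \eqref{init} has an arc of infinite length.
\end{proposition}

\begin{proof}
1. Let $a^*=2g_0+\beta_0+3$. We claim that for small $m_0$ no arc with $a_0\in[a_*,a^*]$
ends in $\cK$. The system is smooth near the invariant set $\{m=b=0\}$, on which
\[
\dot a=a\bigl((n+1)a-1\bigr),\qquad \frac d{dt}\log\frac ag=na,\qquad N=2-g+\frac a2 .
\]
For $a_0\ge a_*$ the integral of $a$ over the maximal interval of existence diverges. So
$a/g\to\infty$, and $N>0$ at some time. By continuous dependence and compactness of
$[a_*,a^*]$, there is $m_*\in(0,1)$ such that every solution with $m_0=m_*$ and
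$a_0\in[a_*,a^*]$ reaches $\{N>0\}$ while $m<1$. Its arc therefore ends in $\{m<1\}$.

2. Suppose that all arcs with $(m_0,a_0)\in\Pi:=[m_*,1]\times[a_*,a^*]$ are finite. Split
$\Pi$ into the sets $H,C,S,K$ according to the end state. By Lemma \ref{lem:cont}, $S$ and
$K$ are relatively open, and $H$ and $C$ are closed. The bottom side $\{a_0=a_*\}$ lies in
$H$. The corner $(1,a^*)$ lies in $C$, and the rest of the top side lies in $S$. The left
side misses $K$ by step 1. The right side misses $S$, because $m$ increases.

3. Define continuous functions on $\Pi$ by
\[
f_1=\dist(\cdot,\Pi\setminus K)-\dist(\cdot,\Pi\setminus S),\qquad
f_2=\dist(\cdot,H)-\dist(\cdot,C).
\]
Then $f_1<0$ on $S$, $f_1>0$ on $K$ and $f_1=0$ elsewhere. Also $f_2<0$ on $H$ and $f_2>0$
on $C$. Hence $f_1$ and $f_2$ have no common zero.

Let $\gamma_0:[0,1]\to\Pi$ run from $(m_*,a_*)$ to $(1,a^*)$ along the left and top sides,
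and let $\gamma_1$ run from $(1,a_*)$ to $(1,a^*)$ along the right side. Put
$\Gamma(s_1,s_2)=(1-s_1)\gamma_0(s_2)+s_1\gamma_1(s_2)\in\Pi$. For $i=1,2$, step 2 gives
$f_i\circ\Gamma\le0$ on $\{s_i=0\}$ and $f_i\circ\Gamma\ge0$ on $\{s_i=1\}$. By the
Poincar\'e--Miranda theorem, two continuous functions on $[0,1]^2$ with these signs have a
common zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Along an infinite arc, $a>a_*$ and $m\ge m_0$. Hence $T\to0$ and
$\rho T=Jr^{-2}\sqrt{T/m}\to0$, so every infinite arc is a monotone outflow. The last claim
follows from \eqref{mono}.
\end{proof}

\section{Back to the corona}\label{sec:back}

The first three subsections prove Theorem \ref{thm:far}, and the last two prove Theorem
\ref{thm:regimes}. From now on $c$ and $C$ denote positive constants that may change from
line to line.

\subsection*{Breezes}
Consider any outflow with $\eps=0$, so that $q=-u=g-\frac12(m+5)$. If $g<5/2$ at some time,
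then $a<0$ and $\dot g<0$ from then on, contradicting $T\to0$. So $g\ge5/2$, and
$b\to\infty$ by \eqref{basic}.

We first show that the outflow is monotone. At a zero $t>0$ of $N$ we have $D>0$ by
\eqref{Deta}. If $m\ne1$ there, then $y=0$ and $\dot N>0$ by \eqref{Ndot}. If $m=1$, then
\eqref{defN} and \eqref{Ndot} give $\dot N=2y^2=D+(a-b)y$, so $y\ne0$ and again
$\dot N>0$. Thus $N$ vanishes at most once for $t>0$, passing from negative to positive
values. On an initial interval where $N<0$ we have $m\neq1$ for $t>0$, and in fact $m<1$,
since otherwise $m$ would decrease from $m(0)\le1$.

Suppose that $N>0$ and $m<1$ at some time. Then this persists, and $m$ decreases. Once
$b>2$, the inequality $N=\frac12(m+1)(a-1)-a/b>0$ forces $a>1$. So $g$ increases, $q$ is
positive and increasing, and $\dot b=b(nbq-1)$ makes $b$ blow up. This is impossible, so
$y\ge0$ everywhere.

Let $m_\infty\in(0,\infty]$ be the limit of $m$. By \eqref{mono}, $q>0$, and $X$ decreases.
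Moreover $q$ is bounded: use \eqref{subq} where $m<1$, and $q<3/b+1/(2m)$ where $m\ge1$. If
$m_\infty=\infty$, the last bound gives $q\to0$. If $m_\infty<\infty$, then $X$ converges,
hence so do $g$ and $q$, and $\dot X=-q/(m+1)$ again forces $q\to0$. Therefore
\[
e^{2X}<\varphi(m),\qquad e^{2X}\searrow\varphi(m_\infty),\qquad\text{where }
\varphi(m):=\frac{2(m+1)^2}{m(m+5)} .
\]
Since $\varphi$ increases on $[\frac53,\infty]$, this excludes $m_\infty>\frac53$. Finally
$g\to\frac12(m_\infty+5)$, and the outflow is of type (C).

\subsection*{Winds}
Consider any outflow with $\eps>0$.

1. At points where $m\le1$ and $r$ is large, $Q$ is close to $\eps$. Then
$a/g=JQ/(\kappa\,GM\,T^n)$ is large, so $N\ge2$. In particular $m\ne1$ for large $r$.

Suppose that $m<1$ for large $r$. Then $y\le-2$ and $Q\to\eps$, so $T\asymp r^{-a_*}$ by
\eqref{Tint}. Thus $m$ and $g$ decay exponentially in $t$. By \eqref{Wdot}, the logarithmic
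derivative of $\rho T(1+m)=Jw/r^2$ is $-(g+2m)/(m+1)$, which is integrable. So $\rho T$ has
a positive limit, contradicting \eqref{bc}.

Hence $m>1$ for large $r$. By \eqref{Wdot} and \eqref{epspos}, $w$ has a finite limit
$v_\infty$, and $v\to v_\infty$ because $T/v<\sqrt T$. If $v_\infty=0$, then $Q\to\eps$ and
$T\asymp r^{-a_*}\gg\lambda$, so $w$ eventually increases, which is absurd. So
$v_\infty>0$. The limit $Q_\infty=\eps-v_\infty^2/2$ of $Q$ is nonnegative by \eqref{Tint}.
If it is positive, \eqref{Tint} shows that the outflow is of type (P).

2. Let $Q_\infty=0$, and take $t$ large. Both $1/m$ and $g/m$ are $O(\delta)$, where
$\delta=e^{-a_*t}$. By \eqref{defN}, $h=2-\frac32a+O(\delta)(1+|a|)$, which is positive for
$0\le a\le a_*$. As in Lemma \ref{lem:signs}, it follows that $a>a_*$. Put
\[
I=\int_t^\infty T\,dt,\qquad s=\frac IT\le n+1,\qquad \omega=\frac b{s^n}.
\]
Since $W\to0$, \eqref{Wdot} gives $W=(2+O(\delta))I$, that is, $q=2s-\frac32+O(\delta)$. As
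$q>0$, we get $s\ge\frac34-C\delta$. As $q$ is bounded, $b=a/q$ and $\omega$ have positive
lower bounds. From $\dot s=as-1$ we obtain
\begin{equation}\label{planar}
\dot s=\omega\bigl(\Phi(s)+O(\delta)\bigr)-1,\qquad \dot\omega=\omega\,\frac{n-s}{s},
\qquad \Phi(s):=s^{n+1}\bigl(2s-\tfrac32\bigr).
\end{equation}
The function
\[
V=\Phi(n)\omega-\log\bigl(\Phi(n)\omega\bigr)+s-n-n\log(s/n)\ge1
\]
satisfies $\omega\le CV$ and
\[
\dot V=\omega\,\frac{s-n}{s}\bigl(\Phi(s)-\Phi(n)+O(\delta)\bigr)
\ge c\,\omega(s-n)^2-C\delta^2V .
\]
So $V$ has a limit in $[1,\infty]$.

3. If the limit is finite, then $\omega$ and $\dot s$ are bounded and $(s-n)^2$ is
integrable. Hence $s\to n$, and the convergence of $V$ implies that of $\omega$. Thus
$b=J/(\kappa rT^n)$ has a positive limit, and the outflow is of type (WC).

If the limit is infinite, then $\omega\to\infty$. By \eqref{planar}, $\dot s\ge1$ whenever
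$s\ge\frac34+C(\delta+1/\omega)$. Since $s$ is bounded, it follows that
\[
\tfrac34-C\delta(t)\le s(t)\le\tfrac34+C\sup_{t'\ge t}\bigl(\delta+1/\omega\bigr)(t').
\]
So $s\to\frac34$. Then $\omega$ grows exponentially by \eqref{planar}, and $s-\frac34$
decays exponentially. From $\dot I/I=-1/s$ and $T=I/s$ we conclude that the outflow is of
type (D).

\subsection*{Occurrence of the four types}
The type of a monotone outflow can partly be recognized at a finite radius.

\begin{lemma}\label{lem:types}
There are $b_1,b_2$, depending only on $n$, such that for a monotone outflow:
\begin{itemize}
\item[(a)] it is of type {\rm(P)} if and only if $q>4n+3$ at some point where $m\ge1$;
\item[(b)] it is of type {\rm(D)} or {\rm(C)} if and only if $b>b_1$ at some point;
\item[(c)] it is a breeze if $b\ge b_2$ at a point where $m=1$ and $N=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For type (P), $q\to\infty$. Conversely, for $m\ge1$ we have $W\ge(q+1)T$ and
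$\dot W\ge-4T$, while $\int_t^\infty T\le(n+1)T(t)$. So $q>4n+3$ gives $\lim Q=\lim W>0$,
which happens only for type (P).

(b) The types (D) and (C) are exactly those with $b\to\infty$. For $b>2$, the inequality
$D>0$ gives $a>1-n/(2b-4)$. Hence $\dot b\ge\frac12(n-1)b$ when $b>b_1$, for a suitable
$b_1$.

(c) Let $t_c$ be the sonic time, and let $o(1)$ refer to $b(t_c)\to\infty$. At $t_c$ we have
$g=2+a$ and $0\le\eta=a/b+1-a$. With the lower bound on $a$ from (b), this gives
$a=1+o(1)$ and $\Sigma=-\log9+o(1)$ at $t_c$. After $t_c$, $b$ grows exponentially.

By \eqref{basic}, $(m-1)h=u+\frac12(5-3m)(a-1)$ and $u\ge-a/b$. So if $1<m\le\frac32$,
$a=2$ and $b$ is large, then $bh\ge b/2-4$, and $\dot a<0$. Therefore $a<2$ as long as
$m\le\frac32$. During this time $q=o(1)$ and $\int aq\,dt=o(1)$, so \eqref{XS} gives
$g=3m^{1/4}+o(1)$. If $m$ reached $\frac32$, we would have
\[
\eta=\tfrac{13}4-3\bigl(\tfrac32\bigr)^{1/4}+o(1)<0,
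\]
contradicting \eqref{epspos}. So $m$ is bounded, and the outflow is a breeze.
\end{proof}

We may assume $b_2>b_0:=a_*/(4n+3)$. Consider the arcs of the states $(1,2+a,b,a)$ with
$(b,a)\in[b_0,b_2]\times[a_*,3+b_2]$. None ends in $\cS$ or $\cK$. By Lemma
\ref{lem:cont}(ii), the parameters whose arcs end in $\cH$ and in $\cC$ form disjoint
relatively open sets. They contain the bottom and the top side of the rectangle,
respectively. By the standard separation theorem for a rectangle, their complement contains
a connected set $Z$ that meets both vertical sides.

The points of $Z$ give monotone outflows. By Lemma \ref{lem:types}, these are of type (P)
for $b=b_0$ and of type (C) for $b=b_2$. By Lemmas \ref{lem:types} and \ref{lem:cont}(iii),
both ``type (P)'' and ``type (D) or (C)'' are open conditions in $Z$. So type (WC) occurs.
The breezes form the closed, nonempty, proper subset $\{\eta(0)=0\}$ of $Z$, which cannot
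be open. So type (D) occurs as well. By Lemma \ref{lem:sonic}, each of these outflows
extends smoothly to slightly smaller radii, where it is subsonic. This completes the proof
of Theorem \ref{thm:far}.

\subsection*{The critical density}
We prove Theorem \ref{thm:regimes}.i. Here all constants depend only on $n$. Consider a
monotone outflow with $g_0\ge g_1$, where $g_1>6$ will be chosen large. Since breezes are
monotone, it is enough to show that
\begin{equation}\label{goal}
\beta_0\ge c\,\bcr(g_0)\ \text{ if the type is not (P)},\qquad
\beta_0\le C\bcr(g_0)\ \text{ if }\eps>0 .
\end{equation}

1. By \eqref{mono}, $m<1$ on a maximal interval $[0,t_c)$ with $0<t_c\le\infty$. There
$g>2$, and the limit of $g$ at $t_c$ is less than $6$; for $t_c=\infty$ this follows from
Theorem \ref{thm:far}. The function $\Sigma-\eta=\frac12\log m-2\log g-u$ has derivative
$-au$. So on $[0,t_c)$ it increases where $g>3$, and it is at most $4$ where $g\le6$. Hence
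it is at most $4$ throughout, and
\begin{equation}\label{msmall}
\sqrt m\le Cg^2e^{-g}\qquad\text{on }[0,t_c).
\end{equation}

2. Let $t_1$ be the last time in $[0,t_c)$ at which $g=g_1$. There $\dot g\le0$, so $a\le1$.
Let a prime denote the derivative in the inward variable $\sigma=t_1-t\in[0,t_1]$. As long
as $a\le1$, we have $g\ge g_1$ and $h=g-\frac52a+O(gm)$, while $q=\eta+g-\frac12(m+5)$.
From $a'=a(1-(n+1)a+h/q)$ and \eqref{msmall} we get
\begin{equation}\label{ain}
a'=a\Bigl(2-(n+1)a+\frac{5(1-a)}{2g}+O(g^{-2})-\frac Eg\Bigr),\qquad 0\le E\le C\eta,
\end{equation}
with constants independent of $g_1$. Put $\nu=(n-1)/(n+1)$, so that $(n+1)(1-\nu)=2$. For
large $g_1$, \eqref{ain} gives $a'\le-c$ when $1-\nu/2\le a\le1$. So $a\le1$ persists down
to the base, and $a\le1-\nu/2$ for $\sigma\ge C$. Since $g'=g(1-a)$ and $\eta'=-a\eta$,
\begin{equation}\label{ints}
\int_0^{t_1}\frac{d\sigma}g\le C,\qquad \int_0^{t_1}\eta\,d\sigma\le C\eta_1,
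\end{equation}
where $\eta_1$ is the value of $\eta$ at $t=t_1$.

3. Let $d=5\nu/(n+3)$ and $\zeta=g(a-1+\nu)-d$. Then $g'=\nu g-d-\zeta$, and \eqref{ain}
gives
\[
\zeta'=-\bigl((n+2)a-1\bigr)\zeta+R(a)+O(1/g)-aE,
\]
where $R(a)=\frac52a(1-a)-((n+2)a-1)d$. By the choice of $d$, $R(1-\nu)=0$. So $R(a)$ is a
bounded multiple of $(\zeta+d)/g$. Also $(n+2)a-1>a_*$. For large $g_1$ we obtain
\[
\zeta'=-\ell\,\zeta+O(1/g)-aE,\qquad \ell=\ell(\sigma)\ge a_*/2 .
\]
We now fix $g_1$, requiring also $g_1>\alpha\nu$. Then $|\zeta|\le C$ at $\sigma=0$. By
variation of constants and \eqref{ints},
\[
\zeta=\zeta_1-\zeta_2,\qquad \int_0^{t_1}|\zeta_1|\,d\sigma\le C,\qquad \zeta_2\ge0,\qquad
\int_0^{t_1}\zeta_2\,d\sigma\le C\eta_1 .
\]
Set $\Lambda=X-g/\nu+\alpha\log g$. We have $X'=g-\frac52+O(gm)$ and
$\alpha\nu=\frac52-d/\nu$, so
\[
\Lambda'=\Bigl(\frac1\nu-\frac\alpha g\Bigr)\zeta+O(1/g).
\]
Let $X_1$ be the value of $X$ at $t=t_1$. The value of $\Lambda$ at the base then satisfies
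\begin{equation}\label{Lam}
X_1-C(1+\eta_1)\le\Lambda\le X_1+C .
\end{equation}
Moreover, $\beta_0=a/(q\sqrt m)$ at the base, so that there
\begin{equation}\label{ratio}
\frac{\beta_0}{\bcr(g_0)}=\frac{a\,g}{(m+1)\,q}\,e^{\Lambda},\qquad
a_*<a\le1,\qquad g-3\le q\le g+\eta_1 .
\end{equation}

4. Suppose that the type is not (P). For a breeze, $\eta_1=0$. For a wind, $t_c<\infty$ and
$\eta_1\le\eta(t_c)\le4n+4$ by Lemma \ref{lem:types}(a). Since $e^{2X_1}\ge4/g_1$, the first
bound in \eqref{goal} follows from \eqref{Lam} and \eqref{ratio}.

5. Suppose that $\eps>0$. At $t_c<\infty$ we have $2<g=2+a<6$, and $b<b_2$ by Lemma
\ref{lem:types}(c). Hence $b\eta=a+bu\le C$ at $t_c$. By \eqref{basic} and
$\eta_1\le\eta(t_c)$,
\[
a_*<a(t_1)\le b(t_1)(\eta_1+g_1)\le Ce^{-(n-1)(t_c-t_1)} .
\]
Thus $t_c-t_1\le C$. On $[t_1,t_c]$ we have $g\le g_1$, so $\dot X\ge-g_1$, and
$e^{2X(t_c)}<2$. Therefore $X_1\le C$, and the second bound in \eqref{goal} follows.

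\subsection*{Multiple outflows}
We prove Theorem \ref{thm:regimes}.ii. Let $\frac52<g_0<3$ and let $\beta_0$ be large. All
the largeness conditions below are locally uniform in $g_0$.

First take $m_0=1$ and $a_0\in[g_0-2,\,3+\beta_0]$ in \eqref{init}. These arcs cannot end in
$\cS$ or $\cK$. The lowest initial state has $a_0<1$ and $D<0$, so it lies in $\cH$. The
highest lies in $\cC$. By Lemma \ref{lem:cont}(ii) and connectedness, some arc is infinite.
It is a wind, since $\eta(0)=q(0)+3-g_0>0$.

Next take the initial states with $\eps=0$. With $\mu=g_0-\frac52\in(0,\frac12)$, these are
\[
a_0=\beta_0\sqrt{m_0}\,\bigl(\mu-\tfrac12m_0\bigr),\qquad 0<m_0\le2\mu .
\]
We claim that their arcs, end states included, stay in $\{m<1\}$. Suppose that one reaches
$m=1$. There $g=3+q>3$, so $e^{2X}<\frac43$. By \eqref{XS} and \eqref{subq}, $X$ has
decreased by at most $C/b(0)$. Hence
\[
\frac{(m_0+1)^2}{4m_0}\cdot\frac3{g_0}\le e^{C/b(0)} .
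\]
Since $b(0)=a_0/q(0)>2a_*$, this forces $m_0\ge c$. Then $b(0)\ge c\beta_0$ and
$3/g_0\le e^{C/\beta_0}$, which is false for large $\beta_0$. The claim follows.

So each of these arcs is infinite or ends in $\cH$ or $\cS$. Ending in $\cS$ is an open
condition on $m_0$. By \eqref{basic}, a state of $\cS$ with $\eps=0$ lies in the closed set
$\{N\ge0,\ a\ge1\}$. A subsonic arc ending in $\cH$ does not meet this set, so by Lemma
\ref{lem:cont}(ii) ending in $\cH$ is an open condition too. The initial state lies in
$\cH$ for small $m_0$ and for $m_0=2\mu$. It lies in $\cS$ for $m_0=\mu$, where $a_0$ is
large. Hence each of the intervals $(0,\mu)$ and $(\mu,2\mu)$ contains the parameter of an
infinite arc. These are the two subsonic breezes.

\section{Conclusions}\label{sec:concl}

A corona heated only by conduction from its base can always expand steadily into a vacuum,
whatever its base density and temperature. The four classical regimes all exist, and there
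is no other shock-free one. For a strongly bound corona, Parker's wind and Chamberlain's
breeze describe the low and the high densities respectively. Among monotone outflows, the
winds of Whang--Chang and Durney are confined to the window $\beta_0\asymp\bcr(g_0)$.

Some questions are not answered here. We have shown that every breeze is monotone, but not
that every wind is. Theorem \ref{thm:regimes}.ii rules out a general uniqueness theorem,
but leaves open whether the outflow is unique for large $g_0$. The constants $g_1,c_1,c_2$
have not been computed. Finally, we have not considered the stability of the outflows, nor
the termination shock produced by a positive interstellar pressure.

\begin{thebibliography}{99}

\bibitem{BC21} A. Bauer, P. Carter, \emph{Existence of transonic solutions in the stellar
wind problem with viscosity and heat conduction}, SIAM J. Appl. Dyn. Syst. 20 (2021).

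\bibitem{CKW17} P. Carter, E. Knobloch, M. Wechselberger, \emph{Transonic canards and
stellar wind}, Nonlinearity 30 (2017).

\bibitem{Ch61} J. W. Chamberlain, \emph{Interplanetary gas. III. A hydrodynamic model of
the corona}, Astrophys. J. 133 (1961).

\bibitem{D71} B. R. Durney, \emph{A new type of supersonic solution for the inviscid
equations of the solar wind}, Astrophys. J. 166 (1971).

\bibitem{DR71} B. R. Durney, P. H. Roberts, \emph{On the theory of stellar winds},
Astrophys. J. 170 (1971).

\bibitem{F79} N. Fenichel, \emph{Geometric singular perturbation theory for ordinary
differential equations}, J. Differential Equations 31 (1979).

\bibitem{M13} C. Mascia, \emph{Small, medium and large shock waves for radiative Euler
equations}, Phys. D 245 (2013); arXiv:1202.2815.

\bibitem{NS63} L. M. Noble, F. L. Scarf, \emph{Conductive heating of the solar wind. I},
Astrophys. J. 138 (1963).

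\bibitem{P58} E. N. Parker, \emph{Dynamics of the interplanetary gas and magnetic fields},
Astrophys. J. 128 (1958).

\bibitem{P64} E. N. Parker, \emph{Dynamical properties of stellar coronas and stellar
winds. II. Integration of the heat-flow equation}, Astrophys. J. 139 (1964).

\bibitem{P65} E. N. Parker, \emph{Dynamical theory of the solar wind}, Space Sci. Rev. 4
(1965).

\bibitem{RS72} P. H. Roberts, A. M. Soward, \emph{Stellar winds and breezes}, Proc. Roy.
Soc. London Ser. A 328 (1972).

\bibitem{WC65} Y. C. Whang, C. C. Chang, \emph{An inviscid model of the solar wind},
J. Geophys. Res. 70 (1965).

\end{thebibliography}

\end{document}
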